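\documentclass[a4paper]{article}
\usepackage{amsmath,amsfonts,amsthm}
\usepackage{natbib}
\usepackage{fullpage}

\def\T{{\mathrm{\scriptscriptstyle T}}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\eff}{\operatorname{eff}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\cov}{\operatorname{cov}}
\newcommand{\diag}{\operatorname{diag}}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{algo}{Algorithm}

\title{\Large Uniformly accurate information matrix approximations\\ for binary responses with random block effects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Optimal block designs for binary responses depend on an information matrix made up of integrals that become harder to evaluate as the block variance $\sigma^2$ grows. The available large-$\sigma^2$ expansions require any two linear predictors in a block to be nearly equal or widely separated, and give no relative error bound for the matrix. For the logistic random intercept model we construct a continuous approximation, free of quadrature, from $2N$ terms involving the normal distribution function. It lies between $(1-\epsilon)^2$ and $(1+\epsilon)^2$ times the exact information matrix whenever $\epsilon=\{64/(N\sigma^2)\}^N\le1$. This holds for every block size, every design and all values of the regression parameters. The approximation is therefore both asymptotic in $\sigma^2$ and convergent in $N$, and its rate is exact apart from the constant 64. Designs optimized under it have efficiency at least $1-4\epsilon$. We prove a bound of the same form for the complementary log-log link, and give uniform expansions of arbitrary order for a class of links that includes the probit. We also find the limit of the logistic $D$-optimal design problem as $\sigma^2\to\infty$. With three or more parameters, a fixed design has limiting efficiency zero unless some block contains different treatments with the same linear predictor.
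\end{abstract}

\section{Introduction}

Binary responses collected in blocks are commonly analysed using a generalized linear model with a normal random intercept. To design such an experiment one must evaluate the Fisher information matrix many times. For a block of $m$ units this matrix is a sum over $2^m$ outcomes of ratios of integrals, so an approximation is usually optimized in its place. A search algorithm will exploit any region in which the approximation overstates the information. The guarantee needed for design is thus a relative error bound that holds uniformly over designs and over directions in the parameter space.

\citet{WW} studied the case of strong within-block dependence. Their Theorems 1--3 give expansions of the logistic likelihood and its derivatives as the block variance $\sigma^2\to\infty$, and identify the outcomes that dominate the information. The block size and marginal effects are held fixed, and each difference between linear predictors must either vanish or grow in proportion to $\sigma$. Intermediate differences are handled by a heuristic, which makes the objective function discontinuous. Extension to other links was left as an open problem. Related leading-order results for probit pairs are due to \citet{GBY}. Later approaches to the information matrix include Monte Carlo with adaptive quadrature \citep{UM} and asymptotics for large blocks \citep{JWB}.

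Much more is known about the logistic-normal integral, which is the case $m=1$. It can be evaluated by trapezoidal quadrature \citep{CS}, by theta-function series \citep{P13,P26}, or by normal scale mixtures \citep{MS}, for which \citet{Li} gives certified uniform bounds. \citet{HAR} treat blocks with a common linear predictor. Partial fractions reduce a general block to the case $m=1$, but the coefficients are unbounded and of both signs. Error bounds for one integral therefore do not transfer uniformly to the likelihood or the information matrix.

We give an approximation for which the likelihood, score and information matrix have relative errors of any prescribed order in $\sigma^{-2}$, with explicit constants and no condition on the block size or linear predictors (Section~\ref{sec:logit}). The approximate probability of each outcome is an exact integral against a slightly perturbed random effect density. A covariance inequality then controls the effect of the perturbation in terms of the information itself. We also determine the limiting design problem (Section~\ref{sec:limit}), give examples (Section~\ref{sec:ex}), and treat other links (Section~\ref{sec:links}).

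\section{Preliminaries}
\subsection{Random intercept models for blocked experiments}

A block $\zeta=(x_1,\ldots,x_m)\in\mathcal X^m$ has model matrix $F=[f(x_1),\ldots,f(x_m)]^\T$ and linear predictors $\eta=F\beta$, where $\beta\in\mathbb R^p$. Given a block effect $u\sim N(0,\sigma^2)$, the responses $y_j\in\{0,1\}$ are independent with means $h(\eta_j+u)$, where $h$ is the inverse link. Different blocks are independent. Write $h_1=h$ and $h_0=1-h$. Let $\phi$ and $\Phi$ be the standard normal density and distribution function, and put $\phi_\sigma(u)=\phi(u/\sigma)/\sigma$. The outcome $Y=(y_1,\ldots,y_m)^\T$ has probability
\[
P(Y)=\int L_Y(u)\phi_\sigma(u)\,du\,,\qquad L_Y(u)=\prod_{j=1}^m h_{y_j}(\eta_j+u)\,.
\]
We set $s=\sum_jy_j$ and $\bar y_j=2y_j-1$, and denote the marginal mean function by $H(t)=\int h(t+u)\phi_\sigma(u)\,du$.

\subsection{Information matrix and optimality criteria}

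As in \citet{WW}, $\sigma^2$ is treated as known. Let $d(Y)=\partial P(Y)/\partial\eta$, and let $\J(Y)=-\partial^2\log P(Y)/\partial\eta\,\partial\eta^\T$ be the observed information. The Fisher information for $\eta$ is
\begin{equation}\label{eq:Q}
\Q=\sum_{Y}\frac{d(Y)d(Y)^\T}{P(Y)}=\sum_YP(Y)\J(Y)\,.
\end{equation}
An approximate design $\xi$ puts weights $w_k$ on finitely many blocks $\zeta_k$, and has information matrix $M_\beta(\xi)=\sum_kw_kF_k^\T\Q_kF_k$. Its local $D$-efficiency is $\eff(\xi)=\{|M_\beta(\xi)|/\sup_{\xi'}|M_\beta(\xi')|\}^{1/p}$. Bayesian $D$-efficiency is defined in the same way with $|M_\beta|$ replaced by $\exp(E\log|M_\beta|)$, the expectation being over a prior for $(\beta,\sigma^2)$ \citep{CL}. Whenever an efficiency is mentioned, its denominator is assumed positive and finite. Inequalities between symmetric matrices refer to the nonnegative definite ordering.

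\section{Direct approximations for the logistic random intercept model}\label{sec:logit}
\subsection{Construction}

Let $h(t)=1/(1+e^{-t})$. If the $\eta_j$ are distinct, $L_Y$ is a rational function of $e^u$ with simple poles and is bounded at infinity. Comparing residues and the values at $e^u=0$ gives
\begin{equation}\label{eq:pf}
L_Y(u)=\I(s=0)+\sum_{j=1}^mA_j\,h(\eta_j+u)\,,\qquad
A_j=\bar y_j\prod_{l\ne j}\{1-e^{\bar y_l(\eta_j-\eta_l)}\}^{-1}\,.
\end{equation}
For integers $k$, define
\[
H_k(t)=e^{kt+k^2\sigma^2/2}\{\Phi(t/\sigma+k\sigma)-\I(k>0)\}\,.
\]
Expanding $h$ geometrically on each half-line gives the familiar, slowly convergent, error function series $H=\sum_k(-1)^kH_k$; see \citet{Li} for references to such series. We retain $2N$ of its terms, with weights adapted to the outcome.

Let $u_Y$ be the mode of $L_Y\phi_\sigma$ and put $\alpha=\alpha_Y=u_Y/\sigma^2$. Thus $\alpha$ is the unique root of
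\begin{equation}\label{eq:mode}
\alpha+\sum_{j=1}^mh(\eta_j+\sigma^2\alpha)=s\,.
\end{equation}

\begin{definition}\label{def:w}
For $N\ge1$, put $k_0=\lfloor\alpha\rfloor-N$, $\mathcal K=\{k_0+1,\ldots,k_0+2N\}$ and
\[
G(z)=\Gamma(z-k_0)\,\Gamma(k_0+2N+1-z)\,.
\]
Let $T$ be the Taylor polynomial of $G$ of degree $2N-1$ about $\alpha$. The \emph{weights} are $\omega_k=T(k)/G(k)$ for $k\in\mathcal K$, and $\omega_k=0$ otherwise.
\end{definition}

\begin{definition}\label{def:P}
The \emph{approximation of order $N$} to $P(Y)$ is
\begin{equation}\label{eq:PN}
P_N(Y)=\omega_0\I(s=0)+\sum_{j=1}^mA_j\tilde H(\eta_j)\,,\qquad \tilde H=\sum_{k\in\mathcal K}(-1)^k\omega_kH_k\,.
\end{equation}
The vector $d_N(Y)$ is the gradient of this expression in $\eta$ with the weights held fixed, and $\Q_N=\sum_Yd_N(Y)d_N(Y)^\T/P_N(Y)$.
\end{definition}

We show in Appendix 2 that the singularities of \eqref{eq:PN} at tied predictors are removable, and that the weights lie in $[0,1]$ and are continuous in $\alpha$. Hence $P_N$ and $d_N$ are continuous on all of $\mathbb R^m$. Appendix 1 explains how to compute $\Q_N$ without enumerating the outcomes.

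The weights arise from a Pad\'e-type approximant \citep{Br} to $\pi/\sin\pi z$. Weighting the terms of an alternating series is a standard means of acceleration \citep{CVZ}. Treating a pole near a saddlepoint exactly, by means of $\Phi$, is the idea behind the formula of \citet{LR}.

\subsection{Error bounds}

In Theorems~\ref{th:P}--\ref{th:Q}, $m\ge1$, $\eta\in\mathbb R^m$ and $\sigma>0$ are arbitrary, $N$ is any integer with $N\sigma^2\ge64$, and
\begin{equation}\label{eq:eps}
\epsilon=\left(\frac{64}{N\sigma^2}\right)^{N}.
\end{equation}

\begin{theorem}[Likelihood]\label{th:P}
For every outcome, $|P_N(Y)/P(Y)-1|\le\epsilon/2$. In particular, $P_N(Y)>0$.
\end{theorem}

\begin{theorem}[Score]\label{th:d}
For every outcome and every $v\in\mathbb R^m$,
\[
\left|v^\T\left\{\frac{d_N(Y)}{P_N(Y)}-\frac{d(Y)}{P(Y)}\right\}\right|\le\epsilon\,\{v^\T\J(Y)v\}^{1/2}\,.
\]
\end{theorem}

\begin{theorem}[Information matrix]\label{th:Q}
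The approximate and exact information matrices satisfy
\[
(1-\epsilon)^2\Q\le\Q_N\le(1+\epsilon)^2\Q\,.
\]
\end{theorem}

All proofs are deferred to Appendix 2. For fixed $N$ the error is $O(\sigma^{-2N})$, and for any fixed $\sigma>0$ it decays faster than geometrically in $N$. For instance, at $\sigma^2=50$ we have $\epsilon<1.2\times10^{-3}$ for $N=5$ and $\epsilon<1.2\times10^{-9}$ for $N=10$, whatever the block size and design. The relative form of Theorem~\ref{th:Q} matters because the eigenvalues of $\Q$ can have different orders in $\sigma$, and the $D$-criterion is sensitive to the smallest.

The next result shows that the power of $\sigma$ in \eqref{eq:eps} cannot be improved for this approximation, and that 64 cannot be replaced by a constant less than 1.

\begin{proposition}\label{pr:sharp}
Let $m=2$, $\eta=0$ and $v=(1,-1)^\T$. For every $N\ge1$,
\[
\lim_{\sigma\to\infty}(N\sigma^2)^N\left|\frac{v^\T\Q_Nv}{v^\T\Q v}-1\right|\ge1\,.
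\]
\end{proposition}

Uniformity in $\eta$ gives a guarantee for the design search, including under priors for $\beta$ with unbounded support.

\begin{corollary}\label{co:eff}
Let $\epsilon<1$. A design that is locally $D$-optimal when $\Q$ is replaced by $\Q_N$ has true efficiency at least $\{(1-\epsilon)/(1+\epsilon)\}^2\ge1-4\epsilon$. The same holds for Bayesian $D$-optimality under a prior supported on $\sigma\ge\sigma_0$, with $\epsilon$ evaluated at $\sigma_0$.
\end{corollary}

When the marginal effects are bounded, a first approximation needs neither the mode nor the weights.

\begin{corollary}\label{co:one}
In Definition~\ref{def:P}, take $\omega_0=1$ and all other weights zero, so that $P(Y)$ is approximated by
\begin{equation}\label{eq:one}
\I(s=0)+\sum_{j=1}^m\frac{\bar y_j\,\Phi(\eta_j/\sigma)}{\prod_{l\ne j}\{1-e^{\bar y_l(\eta_j-\eta_l)}\}}\,.
\end{equation}
Put $R=1+(\max_j|\eta_j|+\log m)/\sigma$. There is an absolute constant $C\ge1$ such that the conclusions of Theorems~\ref{th:P}--\ref{th:Q} hold with $\epsilon=CR^2/\sigma^2$, provided this is at most 1.
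\end{corollary}

\subsection{The limiting design problem}\label{sec:limit}

Here we fix $m$ and adopt the scaling of \citet{WW}, in which $\beta=(1+c^2\sigma^2)^{1/2}\beta_{\rm att}$ with $\beta_{\rm att}$ fixed and $c=16\sqrt3/(15\pi)$. Suppose that $\mathcal X$ is compact, that $f$ is continuous and includes an intercept, and that $a(x)=cf^\T(x)\beta_{\rm att}$ is not constant. A fixed nonsingular linear reparameterization does not alter efficiencies, so we may take $f=(1,a,\tilde f^\T)^\T$, where $\tilde f$ has $p-2$ components.

Let $a_1<\cdots<a_J$ be the distinct values of $a(x_j)$ in a block $\zeta$, and set $a_0=-\infty$ and $a_{J+1}=\infty$. Call $\mathcal C_i=\{j:a(x_j)=a_i\}$ the $i$th \emph{level}, and let $\bar f_i$ be the mean of $\tilde f(x_j)$ over it. Put $e_i=\phi(a_i)(1,a_i)^\T$, with $e_0=e_{J+1}=0$, and define
\begin{align*}
M_1(\zeta)&=\sum_{i=0}^J\frac{(e_{i+1}-e_i)(e_{i+1}-e_i)^\T}{\Phi(a_{i+1})-\Phi(a_i)}\,,\\
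M_2(\zeta)&=\sum_{i=1}^J\phi(a_i)\sum_{j\in\mathcal C_i}\{\tilde f(x_j)-\bar f_i\}\{\tilde f(x_j)-\bar f_i\}^\T\,.
\end{align*}
The first matrix is the information about location and scale in a grouped normal observation. The second is the information in a weighted linear model with a fixed effect for each level. Extend both to designs by averaging, and put $\Psi(\xi)=|M_1(\xi)|\,|M_2(\xi)|$, with $|M_2|=1$ if $p=2$.

\begin{theorem}[Optimal designs under strong dependence]\label{th:lim}
Let $D=\diag(\sigma,\sigma,\sigma^{1/2},\ldots,\sigma^{1/2})$ and let $\sigma\to\infty$.

(i) For every fixed design, $DM_\beta(\xi)D\to\diag\{M_1(\xi),M_2(\xi)\}$.

(ii) The function $\Psi$ attains its supremum $\Psi^*$, and $\sigma^{p+2}\max_\xi|M_\beta(\xi)|\to\Psi^*$.

(iii) Suppose $\Psi^*>0$. Then $\eff(\xi)\to\{\Psi(\xi)/\Psi^*\}^{1/p}$ for every fixed design. If the null space of $M_2(\xi)$ has dimension $\nu$, then $\eff(\xi)=O(\sigma^{-\nu/p})$.
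\end{theorem}

The maximum in (ii) allows the design to vary with $\sigma$ in any way. Nevertheless a single design, any maximizer of $\Psi$, is asymptotically fully efficient.

\section{Examples}\label{sec:ex}
\subsection{Example 1: Blocks of size two}

For $Y=(1,0)^\T$, formula \eqref{eq:one} reads
\[
P(Y)\approx\frac{\Phi(\eta_1/\sigma)-\Phi(\eta_2/\sigma)}{1-e^{\eta_2-\eta_1}}\,.
\]
If $\eta_1-\eta_2$ is large and positive, this is essentially the difference of normal probabilities in Theorem 1(i) of \citet{WW}. As $\eta_2\to\eta_1$ it tends to $\phi(\eta_1/\sigma)/\sigma$, the leading term in their Theorem 1(ii). If $\eta_1-\eta_2$ is large and negative, it is exponentially small, in keeping with their Theorem 3. By Corollary~\ref{co:one}, for bounded $\eta/\sigma$ the relative error is $O(\sigma^{-2})$ in these three regimes and everywhere between them. The error in their Theorem 1(i) is an additive $O(\sigma^{-1})$.

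\subsection{Example 2: Two factors}

Consider the first-order model on $[-1,1]^2$, so that $p=3$, with $m\ge2$ and slopes not both zero. Take two blocks lying on two different contours of $a$, one of them containing two distinct treatments. Any proper mixture of these blocks has $\Psi>0$, so Theorem~\ref{th:lim}(iii) applies.

A fixed design in which no block has two distinct treatments on one contour has $M_2=0$, and hence efficiency $O(\sigma^{-1/3})$. This includes the $2^2$ factorial in blocks of four whenever the slopes are nonzero and differ in absolute value. Moreover, a level consisting of replicates of one treatment contributes no more in the limit than a single unit does. This is consistent with the finding of \citet[Section 5.2]{WW} that designs with within-block replication performed poorly at $\sigma^2=50$.

\section{Other link functions}\label{sec:links}
\subsection{Complementary log-log link}

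Let $h(t)=1-\exp(-e^t)$, and again put $\alpha=u_Y/\sigma^2$, where $u_Y$ is the mode of $L_Y\phi_\sigma$. Now let $\mathcal K$ consist of $2N$ consecutive integers starting from $\max(0,\lfloor\alpha\rfloor-N+1)$, and put
\[
G(z)=-\Gamma(-z)\,e^{-\ell z}\prod_{k\in\mathcal K}(z-k)\,,
\]
where the real number $\ell$ is chosen so that $G'(\alpha)=0$. Let $T$ be the Taylor polynomial of $G$ of degree $2N-1$ about $\alpha$. Set $c_k=T(k)/\prod_{k'\in\mathcal K\setminus\{k\}}(k-k')$ for $k\in\mathcal K$, and $c_k=0$ otherwise. With $\mathcal S_0=\{j:y_j=0\}$, define
\begin{equation}\label{eq:cll}
P_N(Y)=c_0\I(s=0)-\sum_{\mathcal S}(-1)^{|\mathcal S\setminus\mathcal S_0|}\sum_{k\in\mathcal K}c_kH_k\Big(\ell+\log\sum_{j\in\mathcal S}e^{\eta_j}\Big)\,,
\end{equation}
where $\mathcal S$ runs over the nonempty sets with $\mathcal S_0\subseteq\mathcal S\subseteq\{1,\ldots,m\}$. Obtain $d_N$ by differentiating with $\ell$ and the $c_k$ fixed, and form $\Q_N$ as before.

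\begin{theorem}[Complementary log-log link]\label{th:cll}
For all $m$ and $\eta$, and all $N$ and $\sigma$ with $N\sigma^2\ge2000$, the conclusions of Theorems~\ref{th:P}--\ref{th:Q} hold for \eqref{eq:cll} with $\epsilon=\{2000/(N\sigma^2)\}^N$.
\end{theorem}

The log-log link is covered by interchanging the two response values and changing the sign of $\eta$.

\subsection{Probit and general links}

For a general link there is no reduction to the case $m=1$. One can still expand in terms of the coefficients
\[
C_{jk}(Y)=\int t^kh'(t)\prod_{l\ne j}h_{y_l}(t+\eta_l-\eta_j)\,dt\,,
\]
which do not involve $\sigma$. These generalize the constants $C^{(1)}$ and $C^{(2)}$ of \citet{WW}. For an integer $K\ge2$, put
\begin{align*}
\hat P(Y)&=\max\Big\{\sigma^{-K-1},\ \I(s=m)-\sum_{j=1}^m\bar y_j\sum_{k=0}^{K}\frac{C_{jk}(Y)}{k!\,\sigma^k}\Phi^{(k)}(-\eta_j/\sigma)\Big\}\,,\\
\hat d_j(Y)&=\bar y_j\sum_{k=0}^{K-1}\frac{C_{jk}(Y)}{k!\,\sigma^{k+1}}\phi^{(k)}(-\eta_j/\sigma)\,,\qquad
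\hat\Q=\sum_Y\frac{\hat d(Y)\hat d(Y)^\T}{\hat P(Y)}\,.
\end{align*}

\begin{theorem}[General links]\label{th:gen}
Let $h$ be a continuously differentiable distribution function with $0<h<1$ and $\int|t|^{K+1}h'(t)\,dt<\infty$. Suppose that $h'\le C h_y\log(e/h_y)$ for $y=0,1$ and some constant $C$. Fix $m$ and let $\sigma\to\infty$.

(i) Uniformly in $\eta\in\mathbb R^m$, both $\hat P-P$ and $\hat d-d$ are $O(\sigma^{-K-1})$, and $\hat\Q-\Q=O(\sigma^{-K-1}\log^2\sigma)$.

(ii) For each fixed $R$, we have $(1-\epsilon)\Q\le\hat\Q\le(1+\epsilon)\Q$ with $\epsilon=O(\sigma^{1-K}\log^2\sigma)$, uniformly over $\max_j|\eta_j|\le R\sigma$.
\end{theorem}

The probit, logit and complementary log-log links satisfy the hypotheses for every $K$. No condition is placed on the differences between predictors.

\section{Discussion}

For the logit and complementary log-log links, the number of terms needed for a given relative accuracy in the information matrix is bounded independently of the block size, the design and the regression parameters, and the bound decreases as the dependence strengthens. For the probit link our result is weaker: the constants depend on $m$, and the relative bound requires bounded marginal effects.

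The bounds refer to exact arithmetic. The sums in \eqref{eq:PN} and \eqref{eq:cll} involve cancellation, so extended precision may be needed for large blocks or close predictors. We have not studied rounding error or compared running times. For small $\sigma^2$, the condition $N\ge64/\sigma^2$ is likely to make Gauss--Hermite quadrature the more economical choice. It would be useful to have analogous results for random slopes, and for the information matrix when $\sigma^2$ is also estimated.

\appendix
\section*{Appendix 1: An algorithm for evaluating $\Q_N$}

For the logit link, $L_Y(u)=e^{Y^\T\eta}e^{su}/\prod_j(1+e^{\eta_j+u})$, and the weights depend on $Y$ only through $s$. With $\tau_j=e^{\eta_j}$ we have $A_j=(-1)^{s+1}e^{Y^\T\eta}\tau_j^{m-1-s}/\prod_{l\ne j}(\tau_j-\tau_l)$. Hence $P_N(Y)=e^{Y^\T\eta}R_s$, where
\begin{equation}\label{eq:dd}
R_s=\omega_0\I(s=0)+(-1)^{s+1}\{\tau^{m-1-s}\tilde H(\log\tau)\}[\tau_1,\ldots,\tau_m]\,.
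\end{equation}
The square brackets denote a divided difference in $\tau$, taken in its confluent form at ties. It follows that $d_N(Y)/P_N(Y)=Y-b_s$, where $b_s=-\partial\log R_s/\partial\eta$ with the weights fixed. The sum over outcomes can now be expressed through the elementary symmetric polynomials $\gamma_s$ of $\tau_1,\ldots,\tau_m$, as is usual for the Rasch model \citep[see, for example,][]{Eg}.

\begin{algo}
For $s=0,\ldots,m$, solve \eqref{eq:mode}, compute the weights, and evaluate $R_s$ and $b_s$ from \eqref{eq:dd}, using $H_k'=kH_k+\phi_\sigma$. With $\nabla=\partial/\partial\eta$, return
\[
\Q_N=\sum_{s=0}^mR_s\{\nabla^2\gamma_s-b_s(\nabla\gamma_s)^\T-(\nabla\gamma_s)b_s^\T+\gamma_sb_sb_s^\T\}\,.
\]
\end{algo}

The derivatives of the $\gamma_s$ are obtained by dividing one or two factors out of the polynomial $\prod_j(1+\tau_jz)$. The coefficients of $T$ follow from polygamma functions in $O(N^2)$ steps. For distinct predictors the total cost is therefore $m+1$ monotone scalar equations and $O(m^3+mN^2)$ arithmetic operations and special function evaluations.

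\section*{Appendix 2: Proofs}

Throughout, $Z$ is standard normal and $\rho\ge0$ satisfies $\rho^2\sim\chi^2_2$. Thus, for integers $n\ge0$ and $0\le\theta<1$,
\begin{equation}\label{eq:chi}
E(\rho^{2n}e^{\theta\rho^2/2})=2^nn!\,(1-\theta)^{-n-1}\,.
\end{equation}
In Lemmas~\ref{le:cov} and~\ref{le:tr} we assume that $\log h_0$ and $\log h_1$ are concave, with two continuous derivatives that are $O(e^{|t|})$. This is true of the logit and complementary log-log links. A subscript $Y$ on a moment refers to the conditional density of $u$ given $Y$, written $\varpi=L_Y\phi_\sigma/P(Y)=e^{-V}$. For fixed $v\in\mathbb R^m$, put
\[
\kappa_j(u)=-(\log h_{y_j})''(\eta_j+u)\ge0\,,\qquad\psi(u)=v^\T\partial\log L_Y(u)/\partial\eta\,.
\]
Then $V''=\sum_j\kappa_j+\sigma^{-2}$ and $\psi'=-\sum_j\kappa_jv_j$. Differentiation under the integral gives
\begin{equation}\label{eq:louis}
v^\T d(Y)/P(Y)=E_Y\psi\,,\qquad v^\T\J(Y)v=E_Y\sum_j\kappa_jv_j^2-\var_Y\psi\,.
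\end{equation}
Part (i) of the first lemma is a form of the variational formula of \citet{BBN}; we include a proof.

\begin{lemma}\label{le:cov}
(i) For every bounded Lipschitz function $W$,
\begin{equation}\label{eq:var}
v^\T\J(Y)v\le E_Y\Big\{\sum_j\kappa_j(v_j-W)^2+W'^2+W^2/\sigma^2\Big\}\,.
\end{equation}
Equality holds for $W_*(u)=\varpi(u)^{-1}\int_{-\infty}^u(\psi-E_Y\psi)\varpi$.

(ii) If $r$ is continuously differentiable and $E_Y(r^2+r'^2)<\infty$, then
\[
\cov_Y(\psi,r)^2\le\sigma^2E_Y(r'^2)\;v^\T\J(Y)v\,.
\]
\end{lemma}

\begin{proof}
Let $\bar v=\max_j|v_j|$. The functions $-\bar vV'\pm\psi$ are nonincreasing, so they have nonnegative covariance with the indicator of $(-\infty,u]$. These covariances equal $\{\bar v\pm W_*(u)\}\varpi(u)$, whence $|W_*|\le\bar v$. Also $W_*'-V'W_*=\psi-E_Y\psi$, so $W_*'$ grows at most exponentially.

Let $W$ be either $W_*$ or a bounded Lipschitz function. As $\varpi$ has Gaussian or lighter tails, integration by parts gives
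\[
E_Y\{(\psi-E_Y\psi)(W'-V'W)\}=E_Y\Big(W\sum_j\kappa_jv_j\Big)\,,\qquad
E_Y(W'-V'W)^2=E_Y(W'^2+V''W^2)\,.
\]
By \eqref{eq:louis}, the right side of \eqref{eq:var} therefore exceeds the left by $E_Y\{\psi-E_Y\psi-(W'-V'W)\}^2$. This proves (i). In particular, $E_YW_*^2\le\sigma^2v^\T\J(Y)v$. Finally,
\[
\cov_Y(\psi,r)=\int r\,(W_*\varpi)'\,du=-E_Y(W_*r')\,,
\]
and (ii) follows from the Cauchy--Schwarz inequality.
\end{proof}

Call an entire function $B$ \emph{admissible} if it is real on the real axis and $B(\alpha+z)=O(e^{\sigma^2|z|^2/8})$ for some real $\alpha$. For such a function define the real functions
\begin{equation}\label{eq:g}
r(u)=E\,B(u/\sigma^2+iZ/\sigma)\,,\qquad g(u)=r(u)\phi_\sigma(u)\,.
\end{equation}
We regard $g$ as a perturbed random effect density, although it need not be positive.

\begin{lemma}\label{le:tr}
For each $Y$, let $B_Y$ be admissible and satisfy $|B_Y(\alpha_Y+z)-1|\le\bar B(|z|)$ for all $z\in\mathbb C$, where $\bar B$ is nondecreasing. Put $\delta^2=E\bar B(\rho/\sigma)^2$, and suppose that $2\delta\le\epsilon\le1$. With $g_Y$ given by \eqref{eq:g}, the approximations
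\[
\tilde P(Y)=\int L_Yg_Y\,du\,,\qquad\tilde d(Y)=\int\frac{\partial L_Y}{\partial\eta}\,g_Y\,du\,,\qquad\tilde\Q=\sum_Y\frac{\tilde d(Y)\tilde d(Y)^\T}{\tilde P(Y)}
\]
satisfy the conclusions of Theorems~\ref{th:P}--\ref{th:Q}.
\end{lemma}

\begin{proof}
Fix $Y$ and put $x=(u-u_Y)/\sigma$ and $\Xi=B_Y\{\alpha_Y+(x+iZ)/\sigma\}-1$. Taking expectations over $Z$, we have $r(u)-1=E\Xi$. Gaussian integration by parts gives $\sigma r'(u)=-iE(\partial\Xi/\partial Z)=-iE(Z\Xi)$. Hence both $\{r(u)-1\}^2$ and $\sigma^2r'(u)^2$ are at most $E\bar B(|x+iZ|/\sigma)^2$, a nondecreasing function of $|x|$.

Given $Y$, the density of $x$ is proportional to $\phi(x)$ times $L_Y(u_Y+\sigma x)e^{-u_Yx/\sigma}$. The latter factor is log-concave and stationary at $x=0$, so it is nonincreasing in $|x|$ on each half-line. Thus $|x|$ is stochastically no larger than the modulus of a standard normal variable, and
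\[
E_Y(r-1)^2\le\delta^2\,,\qquad\sigma^2E_Y(r'^2)\le\delta^2\,.
\]
Put $\bar r=E_Yr$ and $\Delta=\cov_Y(\psi,r)$. Then $|\bar r-1|\le\delta\le1/2$, and $\Delta^2\le\delta^2v^\T\J(Y)v$ by Lemma~\ref{le:cov}(ii). Since
\[
\tilde P(Y)/P(Y)=\bar r\,,\qquad v^\T\tilde d(Y)/\tilde P(Y)=E_Y\psi+\Delta/\bar r\,,
\]
the first two conclusions follow.

For the third, let $\|\cdot\|$ be the $L^2$ norm over outcomes distributed according to $P$. Then $(v^\T\Q v)^{1/2}=\|E_Y\psi\|$ and $(v^\T\tilde\Q v)^{1/2}=\|\bar r^{1/2}E_Y\psi+\bar r^{-1/2}\Delta\|$. By \eqref{eq:Q}, $\|\Delta\|\le\delta(v^\T\Q v)^{1/2}$. Moreover, $|\bar r^{1/2}-1|\le\delta/(1+2^{-1/2})=(2-\sqrt2)\delta$ and $\bar r^{-1/2}\le\sqrt2$. The triangle inequality now gives
\[
|(v^\T\tilde\Q v)^{1/2}-(v^\T\Q v)^{1/2}|\le2\delta(v^\T\Q v)^{1/2}\,.\qedhere
\]
\end{proof}

We next identify functions $B$ for which the integrals are explicit. For $0<\operatorname{Re}z<1$, let $\Lambda(z)=\int h(t)e^{-zt}\,dt$. This equals $\pi/\sin\pi z$ for the logit link and $-\Gamma(-z)$ for the complementary log-log link. Each continues meromorphically, with a simple pole of residue 1 at zero.

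\begin{lemma}\label{le:cf}
For either link, suppose that $B$ is admissible and $B(z)\Lambda(z)=e^{\ell z}\sum_kc_k/(z-k)$, where $\ell$ is real and the sum is over finitely many integers. Then
\[
\int g(u)\,du=c_0\,,\qquad\int h(t+u)g(u)\,du=\sum_kc_kH_k(t+\ell)\,.
\]
\end{lemma}

\begin{proof}
For every real $x_0$,
\begin{equation}\label{eq:inv}
g(u)=\frac1{2\pi i}\int_{x_0-i\infty}^{x_0+i\infty}B(z)e^{\sigma^2z^2/2-zu}\,dz\,.
\end{equation}
Indeed, this is \eqref{eq:g} when $x_0=u/\sigma^2$, and admissibility allows the contour to be moved. Hence $g$ decays faster than any exponential. Fourier inversion with $x_0=0$ gives $\int g=B(0)=c_0$. With $x_0=1/2$, Fubini's theorem gives
\[
\int h(t+u)g(u)\,du=\sum_k\frac{c_k}{2\pi i}\int_{1/2-i\infty}^{1/2+i\infty}\frac{e^{z(t+\ell)+\sigma^2z^2/2}}{z-k}\,dz\,.
\]
Replace $z$ by $z+k$ in the $k$th integral, and use the standard inversion formula
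\[
\frac1{2\pi i}\int_{x_0-i\infty}^{x_0+i\infty}e^{zt+\sigma^2z^2/2}\,\frac{dz}z=\Phi(t/\sigma)-\I(x_0<0)\qquad(x_0\ne0)\,.\qedhere
\]
\end{proof}

\begin{lemma}\label{le:w}
The weights in Definition~\ref{def:w} lie in $[0,1]$ and are continuous in $\alpha$. The function $B=T/G$ satisfies $B(z)=1+O\{(z-\alpha)^{2N}\}$ as $z\to\alpha$, and
\begin{equation}\label{eq:B}
B(z)=\frac{\sin\pi z}\pi\sum_{k\in\mathcal K}\frac{(-1)^k\omega_k}{z-k}=\frac1{2\pi}\int_{-\pi}^\pi\Big(\sum_{k\in\mathcal K}\omega_ke^{ikt}\Big)e^{-izt}\,dt\,.
\end{equation}
\end{lemma}

\begin{proof}
By the reflection formula, $G(z)=(-1)^{k_0}\Lambda(z)\prod_{k\in\mathcal K}(z-k)$. Thus $B\Lambda$ is a proper rational function with at most simple poles, all in $\mathcal K$, and residues $(-1)^k\omega_k$. This gives \eqref{eq:B}. The behaviour at $\alpha$ follows from the definition of $T$.

Put $\nu_1=\alpha-k_0$, $\nu_2=2N+1-\nu_1$, $\bar\nu=N+1/2$ and $\theta=\nu_1-\nu_2\in[-1,1]$. Let $X$ be the logit of a beta variable with parameters $\nu_1,\nu_2$, and write $\mu_j=EX^j$. The density of $X$ is proportional to $e^{\theta x/2}\cosh(x/2)^{-2\bar\nu}$, and
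\[
\frac{G(\alpha+t)}{G(\alpha)}=Ee^{tX}\,,\qquad\frac{T(\alpha+t)}{G(\alpha)}=\sum_{j=0}^{2N-1}\frac{\mu_jt^j}{j!}\,.
\]
The points $t=k-\alpha$, for $k\in\mathcal K$, lie in $[1-\nu_1,\nu_2-1]$. The exponential function is no smaller than its Taylor polynomials of odd degree, so $\omega_k\le1$.

To show that $\omega_k\ge0$ we may assume $\theta\ge0$, by changing the signs of $X$ and $t$. Then all $\mu_j\ge0$, which settles the case $t\ge0$. For even $j$, integration by parts gives $(j+1)\mu_j=E[X^{j+1}\{\bar\nu\tanh(X/2)-\theta/2\}]$. Hence $(j+1)\mu_j-(\nu_1-1)\mu_{j+1}$ is a positive multiple of
\[
\int_0^\infty x^{j+1}\,\frac{\bar\nu\tanh(x/2)\cosh(\theta x/2)-(\bar\nu+\theta-1)\sinh(\theta x/2)}{\cosh(x/2)^{2\bar\nu}}\,dx\,.
\]
The integrand is nonnegative because $0\le\theta\le1$. Pairing the terms of degrees $j$ and $j+1$ shows that $T(\alpha+t)\ge0$ for $1-\nu_1\le t\le0$.

Continuity needs checking only when $\alpha$ tends to an integer $k$, so that $|\theta|\to1$. The integral above vanishes at $\theta=1$, and so the weight at distance $N$ from $k$ tends to zero. Both one-sided limits of the weights are therefore supported on the $2N-1$ integers nearest to $k$. The difference between the two limits of $B$ is a polynomial of degree at most $2N-2$ times a function that is analytic and nonzero at $k$. It vanishes to order $2N$ at $k$, so it is zero.
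\end{proof}

\begin{proof}[Proof of Theorems~\ref{th:P}--\ref{th:Q}]
Take $B_Y=T/G$, which is admissible by \eqref{eq:B}. For distinct predictors and fixed weights, \eqref{eq:pf} and Lemma~\ref{le:cf} show that \eqref{eq:PN} equals $\int L_Yg_Y\,du$. This integral is a smooth function of $\eta\in\mathbb R^m$. Hence the singularities are removable, $P_N=\tilde P$ and $d_N=\tilde d$.

Let $n=2N$. By Lemma~\ref{le:w}, $\sum_k\omega_k^2\le n$. Applying the Cauchy--Schwarz inequality and Parseval's identity to \eqref{eq:B} gives
\[
|B_Y^{(n)}(z)|\le\{n/(2n+1)\}^{1/2}\pi^ne^{\pi|\operatorname{Im}z|}\,.
\]
By Taylor's theorem we may take $\bar B(t)=2^{-1/2}(\pi t)^ne^{\pi t}/n!$ in Lemma~\ref{le:tr}. Now use $2\pi\rho/\sigma\le\rho^2/6+6\pi^2/\sigma^2$, equation \eqref{eq:chi} with $\theta=1/3$, and $n!\ge(2\pi n)^{1/2}(n/e)^n\ge3(n/e)^n$. With $q=1/(N\sigma^2)$, these give
\[
\delta^2\le\frac34\,\frac{(3\pi^2/\sigma^2)^n}{n!}\,e^{6\pi^2/\sigma^2}\le\frac14\Big(\frac32\pi^2q\,e^{1+3\pi^2q}\Big)^{2N}\,.
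\]
Since $q\le1/64$ and $\frac32\pi^2e^{1+3\pi^2/64}<63.95$, we obtain $2\delta\le(64q)^N=\epsilon$. Lemma~\ref{le:tr} completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:sharp}]
Here $\psi=y_1-y_2$ does not depend on $u$, so only the two outcomes with $s=1$ contribute. For these, $\alpha=0$ and $L_Y=h'$. The Fourier transform of $h'$ is $\hat h(t)=\pi t/\sinh\pi t$, so \eqref{eq:inv} with $x_0=0$ gives
\[
\frac{v^\T\Q_Nv}{v^\T\Q v}=\frac{P_N(Y)}{P(Y)}=\frac{E\{B(iZ/\sigma)\hat h(Z/\sigma)\}}{E\hat h(Z/\sigma)}\,.
\]
We have $B(z)=1-G_Nz^{2N}+O(z^{2N+1})$, where $G_N$ is the coefficient of $z^{2N}$ in
\[
G(z)/G(0)=(1-z/N)\prod_{k\ge N}(1-z^2/k^2)^{-1}\,.
\]
Thus $G_N\ge(\sum_{k\ge N}k^{-2})^N/N!\ge N^{-N}/N!$. The bound $\bar B$ justifies dominated convergence, so the limit in the proposition is $N^NG_NE(Z^{2N})\ge1\cdot3\cdots(2N-1)/N!\ge1$.
\end{proof}

\begin{proof}[Proof of Corollaries~\ref{co:eff} and~\ref{co:one}]
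The inequalities of Theorem~\ref{th:Q} are preserved on forming $\sum_kw_kF_k^\T\Q_kF_k$. Hence the error in $p^{-1}\log|M_\beta(\xi)|$ lies between $2\log(1-\epsilon)$ and $2\log(1+\epsilon)$ for every nonsingular design, and singular designs remain singular. The same bounds hold after averaging over the prior. Corollary~\ref{co:eff} follows.

Approximation \eqref{eq:one} corresponds to $B(z)=\sin(\pi z)/(\pi z)$, for which $|B(z)-1|\le\pi^2|z|^2e^{\pi|z|}$. If $u_Y>R\sigma$, then \eqref{eq:mode} gives $1/\sigma<\alpha\le\sum_jh_0(\eta_j+u_Y)<e^{-\sigma}$, which is impossible. By symmetry, $|\alpha|\le R/\sigma$. We may therefore take $\bar B(t)=\pi^2(t+R/\sigma)^2e^{\pi(t+R/\sigma)}$. For $1\le R\le\sigma$,
\[
\bar B(\rho/\sigma)\le\pi^2(R/\sigma)^2(1+\rho)^2e^{\pi(1+\rho)}\,,
\]
and Lemma~\ref{le:tr} gives Corollary~\ref{co:one}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:lim}]
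Put $z_j=-\eta_j/\sigma=-a(x_j)+O(\sigma^{-2})$. For the logit link, $\kappa_j=h'(\eta_j+u)$. Averaging \eqref{eq:var} over $Y$ with $W(u)=U(u/\sigma)$ shows that, for bounded Lipschitz $U$,
\begin{equation}\label{eq:ub}
v^\T\Q v\le\frac1\sigma\sum_j\int\{v_j-U(z_j+t/\sigma)\}^2\phi(z_j+t/\sigma)h'(t)\,dt+\frac1{\sigma^2}E\{U'(Z)-ZU(Z)\}^2\,.
\end{equation}
Here we used $E(U'^2+U^2)=E(U'-ZU)^2$. Fix $\lambda=(\lambda_0,\lambda_1,\lambda_2^\T)^\T\in\mathbb R^p$ and let $v=FD\lambda$, so that
\[
v_j=\sigma\{\lambda_0+\lambda_1a(x_j)\}+\sigma^{1/2}\lambda_2^\T\tilde f(x_j)\,.
\]
For a block $\zeta$, write $m_1=(\lambda_0,\lambda_1)M_1(\zeta)(\lambda_0,\lambda_1)^\T$ and $m_2=\lambda_2^\T M_2(\zeta)\lambda_2$.

\emph{Upper bound.} Let the block vary with $\sigma$ and converge to $\zeta$. We claim that $\limsup v^\T\Q v\le m_1+m_2$. The points $z_j$ cut the line into intervals. Let $S_\sigma(z)$ be the mean of $\lambda_0Z+\lambda_1(1-Z^2)$, given that $Z$ lies in the interval containing $z$. Put $U_1(z)=\phi(z)^{-1}\int_z^\infty S_\sigma\phi$. Then
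\[
U_1(z_j)=\lambda_0-\lambda_1z_j\,,\qquad zU_1-U_1'=S_\sigma\,.
\]
The cut points are bounded, so $S_\sigma$ is bounded uniformly in $\sigma$. As $ES_\sigma(Z)=0$, Mills' inequality shows that $U_1$ and $U_1'$ are also uniformly bounded. Away from the limiting cut points $-a_i$, the function $S_\sigma$ converges to the conditional mean for those cut points. Bounded convergence therefore gives $ES_\sigma(Z)^2\to m_1$.

Choose a fixed bounded Lipschitz function $U_2$ with $U_2(-a_i)=\lambda_2^\T\bar f_i$ for each level of $\zeta$, and take $U=\sigma U_1+\sigma^{1/2}U_2$ in \eqref{eq:ub}. The last term tends to $m_1$. For $j\in\mathcal C_i$, the quantity $\sigma^{-1/2}\{v_j-U(z_j+t/\sigma)\}$ is $O(1+|t|)$ and tends to $\lambda_2^\T\{\tilde f(x_j)-\bar f_i\}$, evaluated at $\zeta$. So the first term tends to $m_2$, proving the claim.

\emph{Lower bound.} Now let the block equal $\zeta$ for all $\sigma$. Write $v=v'+v''$, where $v_j'=\sigma^{1/2}\lambda_2^\T\{\tilde f(x_j)-\bar f_i\}$ for $j\in\mathcal C_i$, so that $v''$ is constant on levels. Since $v'$ sums to zero on each level, the score in direction $v'$ is $v'^\T Y$. Therefore $b^\T\Q v'=\sum_jb_jv_j'H'(\eta_j)$ for every $b\in\mathbb R^m$. It follows that $v''^\T\Q v'=0$. Also $v'^\T\Q v'\to m_2$, because $\sigma H'(\eta_j)\to\phi(a_i)$.

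Discarding all but one response at each level cannot increase $v''^\T\Q v''$. In the reduced block, consider for $i=0,\ldots,J$ the outcome with zeros at levels $1,\ldots,i$ and ones elsewhere. By dominated convergence its probability tends to $\Phi(a_{i+1})-\Phi(a_i)$. Substituting $t=\eta_j+u$ in the integral for the $j$th derivative shows likewise that
\[
\sigma d_j(Y)\to\phi(a_j)\{\I(j=i+1)-\I(j=i)\}\qquad(j=1,\ldots,J)\,.
\]
At level $j$ we have $v''/\sigma\to\lambda_0+\lambda_1a_j$. These outcomes alone thus give $\liminf v''^\T\Q v''\ge m_1$. Together with the upper bound, this proves (i).

\emph{Optimal designs.} By compactness and Carath\'eodory's theorem, for each $\sigma$ there is an optimal design $\xi_\sigma$ with at most $p(p+1)/2+1$ blocks. Any sequence $\sigma\to\infty$ has a subsequence along which the blocks and weights converge to those of a design $\xi_\infty$. By the upper bound, the matrices $DM_\beta(\xi_\sigma)D$ are then bounded, and each limit point is at most $\diag\{M_1(\xi_\infty),M_2(\xi_\infty)\}$. Using (i) and $|D|^2=\sigma^{p+2}$, we obtain along the subsequence
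\[
\Psi^*\le\liminf\sigma^{p+2}|M_\beta(\xi_\sigma)|\le\limsup\sigma^{p+2}|M_\beta(\xi_\sigma)|\le\Psi(\xi_\infty)\le\Psi^*\,.
\]
This proves (ii) and the first assertion of (iii).

Finally, if $M_2(\xi)\lambda_2=0$, the vector with entries $v_j=\lambda_2^\T\tilde f(x_j)$ is constant on the levels of each support block. Taking in \eqref{eq:ub} a fixed $U$ with $U\{-a(x_j)\}=v_j$ gives $v^\T\Q v=O(\sigma^{-2})$. Choose an orthonormal basis for the last $p-2$ coordinates that contains $\nu$ such null vectors. Hadamard's inequality and (i) then give $|M_\beta(\xi)|=O(\sigma^{-p-2-\nu})$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:cll}]
The function $1/G$ is entire of order one, with simple zeros at the nonnegative integers outside $\mathcal K$. As $G'(\alpha)=0$, Hadamard's factorization takes the form
\[
\frac{G(\alpha)}{G(\alpha+z)}=\prod_{k\ge0,\ k\notin\mathcal K}\Big(1-\frac z{k-\alpha}\Big)e^{z/(k-\alpha)}\,.
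\]
In this product $|k-\alpha|\ge N$ and $\sum(k-\alpha)^{-2}\le2\sum_{j\ge N}j^{-2}\le4/N$. For complex $t$ we have $|(1-t)e^t|\le e^{|t|^2/2}$, and also $|(1-t)e^t|\ge e^{-|t|^2}$ if $|t|\le1/2$. Hence the product has modulus at most $e^{2|z|^2/N}$ everywhere, and at least $e^{-N}$ for $|z|\le N/2$. Cauchy's estimates give
\[
\left|\frac{T(\alpha+z)}{G(\alpha)}\right|\le e^N\sum_{j<2N}(2|z|/N)^j\le e^N(2|z|/N)^{2N}\qquad(|z|\ge N)\,.
\]
Thus $B=T/G$ satisfies $|B(\alpha+z)-1|\le2e^N(2|z|/N)^{2N}e^{2|z|^2/N}$ for $|z|\ge N$. Applying the maximum principle to the entire function $\{B(\alpha+z)-1\}/z^{2N}$ on $|z|\le N$ shows that we may take
\[
\bar B(t)=2e^{3N}(2t/N)^{2N}e^{2t^2/N}\,.
\]
Since $N\sigma^2\ge32$, the function $B$ is admissible. Equation \eqref{eq:chi} with $\theta=1/4$, together with $(2N)!\le(2N)^{2N}$, gives
\[
2\delta\le\frac8{\sqrt3}\left(\frac{64e^3}{3N\sigma^2}\right)^N\le\left(\frac{2000}{N\sigma^2}\right)^N\,.
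\]
It remains to identify $\tilde P$. We have $B(z)\Lambda(z)=e^{\ell z}\sum_kc_k/(z-k)$. For nonempty $\mathcal S$, $\prod_{j\in\mathcal S}h_0(\eta_j+u)=h_0(u+\log\sum_{j\in\mathcal S}e^{\eta_j})$. Expanding the factors $h_1=1-h_0$ in $L_Y$ therefore gives
\[
L_Y(u)=\I(s=0)-\sum_{\mathcal S}(-1)^{|\mathcal S\setminus\mathcal S_0|}\,h\Big(u+\log\sum_{j\in\mathcal S}e^{\eta_j}\Big)\,.
\]
By Lemma~\ref{le:cf}, $\int L_Yg\,du$ equals \eqref{eq:cll}, and Lemma~\ref{le:tr} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:gen}]
Part (i): Put $k_j(t)=h'(t)\prod_{l\ne j}h_{y_l}(t+\eta_l-\eta_j)$, so that $0\le k_j\le h'$. Integration by parts and differentiation give, respectively,
\[
P(Y)=\I(s=m)-\sum_j\bar y_j\int k_j(t)\,\Phi\Big(\frac{t-\eta_j}\sigma\Big)dt\,,\qquad d_j(Y)=\bar y_j\int k_j(t)\phi_\sigma(t-\eta_j)\,dt\,.
\]
Let $\tau=\sigma^{-K-1}$. All derivatives of $\Phi$ are bounded, so Taylor expansion in $t/\sigma$ shows that $\hat P-P$ and $\hat d-d$ are $O(\tau)$, uniformly in $\eta$. As $\hat P\ge\tau$, we also have $\max(P,\tau)=O(\hat P)$.

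The hypothesis on $h'$ implies $|\partial L_Y/\partial\eta_j|\le CL_Y\log(e/L_Y)$. By Jensen's inequality, $|d_j|\le CP\log(e/P)$. The functions $x\log(e/x)$ and $x\log^2(e/x)$ increase on $(0,1/e)$. Considering $P\le\tau$ and $P>\tau$ separately, we find that $d=O(\hat P\log\sigma)$ and $dd^\T/P=O(\hat P\log^2\sigma)$. Therefore
\[
\frac{\hat d\hat d^\T}{\hat P}-\frac{dd^\T}P=\frac{\hat d\hat d^\T-dd^\T}{\hat P}+\frac{dd^\T}P\,\frac{P-\hat P}{\hat P}=O(\tau\log^2\sigma)\,,
\]
and it remains only to sum over the $2^m$ outcomes.

Part (ii): The covariance of $y_j$ with the score in direction $v$ is $v_jH'(\eta_j)$. By the Cauchy--Schwarz inequality, $v^\T\Q v\ge v_j^2H'(\eta_j)^2$ for each $j$. For $|\eta_j|\le R\sigma$ and $\sigma\ge1$, the quantity $\sigma H'(\eta_j)=\int h'(t)\phi\{(t-\eta_j)/\sigma\}\,dt$ is bounded away from zero. So the least eigenvalue of $\sigma^2\Q$ is bounded away from zero, and (ii) follows from (i).
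\end{proof}

\end{document}
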